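\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Ta}{T_{\mathrm{abs}}}

\begin{document}

\title{The minimum degree forcing spanning trees\\ in graphs without large bipartite holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for every $\Delta$ there are $c,C>0$ such that every $n$-vertex graph $G$ with bipartite independence number $\alpha^*(G)\le cn$ and minimum degree at least $\alpha^*(G)+C\log(\alpha^*(G)+1)$ contains all spanning trees of maximum degree at most $\Delta$. For $\Delta\ge3$ the degree condition is best possible up to the value of $C$. This strengthens a theorem of Han, Hu, Ping, Wang, Wang and Yang, which requires the minimum degree to be linear in $n$ and much larger than $\alpha^*(G)$.
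\end{abstract}

\section{Introduction}

By Dirac's theorem \cite{Dirac}, minimum degree $n/2$ forces a Hamilton cycle in a graph on $n\ge3$ vertices. Almost the same degree forces spanning trees. Write $\mathcal T(n,\Delta)$ for the set of $n$-vertex trees of maximum degree at most $\Delta$, and call a graph \emph{$\mathcal T(n,\Delta)$-universal} if it contains each of them. Koml\'os, S\'ark\"ozy and Szemer\'edi \cite{KSS} obtained universality from minimum degree $(1/2+o(1))n$. Csaba, Levitt, Nagy-Gy\"orgy and Szemer\'edi \cite{CLNS} lowered this to $n/2+O_\Delta(\log n)$ and showed that a logarithmic term is needed.

The extremal graphs for these theorems contain two large sets with no edge between them. McDiarmid and Yolov \cite{MY} studied what happens when such pairs are forbidden.

\begin{definition}[\cite{MY,NP}]
An \emph{$(s,t)$-bipartite-hole} in a graph $G$ is a pair of disjoint vertex sets, of sizes $s$ and $t$, with no edge between them. The \emph{bipartite independence number} $\alpha^*(G)$ is the largest $t$ for which $G$ has a $(t,t)$-bipartite-hole. The \emph{bipartite-hole number} $\widetilde\alpha(G)$ is the largest $r$ such that $G$ has an $(s,t)$-bipartite-hole whenever $s,t\ge0$ and $s+t=r$.
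\end{definition}

McDiarmid and Yolov proved that $\delta(G)\ge\widetilde\alpha(G)$ forces a Hamilton cycle in a graph with at least three vertices, and Dragani\'c, Munh\'a Correia and Sudakov \cite{DMS} extended this to pancyclicity. For trees, Han, Hu, Ping, Wang, Wang and Yang proved the following theorem. It generalises results on randomly perturbed graphs by Krivelevich, Kwan and Sudakov \cite{KKS} and by B\"ottcher et al.\ \cite{BHKMPP}.

\begin{theorem}[\cite{HHPWWY}]\label{old}
Given $\varepsilon>0$ and $\Delta\in\mathbb N$, there is $\alpha>0$ such that, for large $n$, all $n$-vertex graphs $G$ with $\delta(G)\ge\varepsilon n$ and $\alpha^*(G)<\alpha n$ are $\mathcal T(n,\Delta)$-universal.
\end{theorem}

Unlike the theorem of McDiarmid and Yolov, this needs a linear minimum degree. Its proof also uses the regularity lemma, so $\alpha$ is tiny compared with $\varepsilon$. Our main result removes both restrictions.

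\begin{theorem}\label{main}
For every $\Delta\in\mathbb N$ there are $c,C>0$ such that every $n$-vertex graph $G$ with $\alpha^*(G)\le cn$ and
\[
\delta(G)\ge\alpha^*(G)+C\log(\alpha^*(G)+1)
\]
is $\mathcal T(n,\Delta)$-universal.
\end{theorem}

In particular, for small $\varepsilon$ one can take any $\alpha<\varepsilon$ in Theorem~\ref{old}. The disjoint union of $K_m$ and $K_{n-m}$ shows that the term $\alpha^*(G)$ cannot be reduced. For $\Delta\ge3$ the logarithmic term is needed as well.

\begin{proposition}\label{sharp}
Let $m=(4^j-1)/3$ with $j\ge3$, and let $n=2^h-1\ge3m$. There is an $n$-vertex graph $G$ with $\alpha^*(G)=m$ and $\delta(G)\ge m+\frac1{12}\log m-3$ that does not contain the complete binary tree on $n$ vertices.
\end{proposition}

Some bound on $\alpha^*(G)/n$ is also necessary. The complete bipartite graph whose smaller class has $\lfloor n/2\rfloor-1$ vertices has $\delta\approx2\alpha^*$ and no Hamilton path. We do not determine the best values of $c$ and $C$.

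We prove a stronger statement, in which only the smaller side of the forbidden hole enters the degree condition.

\begin{theorem}\label{asym}
For every $\Delta\in\mathbb N$ there are $c,C>0$ such that the following holds for all integers $1\le s,t\le cn$. If an $n$-vertex graph $G$ has no $(s,t)$-bipartite-hole and $\delta(G)\ge s+C\log(2s)$, then $G$ is $\mathcal T(n,\Delta)$-universal.
\end{theorem}

If $\alpha^*(G)=0$ then $G$ is complete. Otherwise Theorem~\ref{main} follows by taking $s=t=\alpha^*(G)+1$ and adjusting the constants. Taking $s\le t$ with $s+t=\widetilde\alpha(G)+1\le cn$ shows that minimum degree $\frac12\widetilde\alpha(G)+O_\Delta(\log(\widetilde\alpha(G)+1))$ also suffices.

Tree universality is known for several classes of expanders. The results of Johannsen, Krivelevich and Samotij \cite{JKS} and of Han and Yang \cite{HY} need an expansion factor that grows with $n$. The recent proof of the Alon--Krivelevich--Sudakov conjecture by Chen and Zhang \cite{CZ} concerns regular graphs with a large spectral gap. The graphs in Theorem~\ref{main} need not have either property: a set of $\alpha^*(G)$ vertices may have only logarithmically many neighbours outside itself.

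\section{Proof strategy and preliminaries}

\subsection{Notation}

Logarithms are to base $2$. For a vertex set $X$, let $\Gamma(X)=\bigcup_{x\in X}N(x)$ and $N[X]=X\cup\Gamma(X)$, and let $d_X(v)=|N(v)\cap X|$. We write $e(X)$ for the number of edges inside $X$, and $e(X,X')$ for the number of edges between disjoint sets $X,X'$.

A \emph{fringe subtree} of a rooted tree consists of a vertex and all its descendants. An edge \emph{leaves} a subtree if exactly one of its ends lies in it. A path in a tree is \emph{bare} if its internal vertices have degree two. The notation $a\ll b$ means that $a>0$ is small enough in terms of $b$ and all constants to its right.

\subsection{Graph expansion and trees}

\begin{definition}
Let $Z$ and $A$ be vertex sets, not necessarily disjoint. The pair $(Z,A)$ is \emph{$m$-joined} if $|A\setminus\Gamma(X)|<m$ for every $m$-subset $X$ of $Z$. The set $Z$ \emph{$(\lambda,m)$-expands into} $A$ if $|\Gamma(X)\cap A|\ge\lambda|X|$ for every $X\subseteq Z$ with $|X|\le m$.
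\end{definition}

If $\lambda\in\mathbb N$, $|Z|\le m$ and $Z$ $(\lambda,m)$-expands into $A$, then Hall's theorem gives pairwise disjoint $\lambda$-sets $\Pi(z)\subseteq N(z)\cap A$ for $z\in Z$. We call them \emph{private sets}. The following standard argument produces expansion.

\begin{lemma}\label{clean}
Let $\lambda,m\in\mathbb N$, and suppose that $|\Gamma(X)\cap A|>2(\lambda+1)m$ for every $m$-subset $X$ of $Z$. Then there is $Y\subseteq Z$ with $|Y|<m$ and $|Y\cup(\Gamma(Y)\cap A)|\le(\lambda+1)|Y|$ such that $Z\setminus Y$ $(\lambda,m)$-expands into $A\setminus N[Y]$.
\end{lemma}

\begin{proof}
Let $S(X)=X\cup(\Gamma(X)\cap A)$. Let $Y$ minimise $|S(Y)|-(\lambda+1)|Y|$ among the subsets of $Z$ of size at most $2m$. The minimum is at most $0$, so $|Y|<m$. If $X\subseteq Z\setminus Y$ and $|X|\le m$, then comparing $Y$ with $X\cup Y$ gives $|S(X)\setminus S(Y)|\ge(\lambda+1)|X|$. At most $|X|$ of these vertices lie in $X$, and the others lie in $(\Gamma(X)\cap A)\setminus N[Y]$.
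\end{proof}

The hypothesis holds if $|Z|<m$. It also holds if $(Z,A)$ is $m$-joined and $|A|\ge(2\lambda+3)m$.

\begin{fact}\label{fringe}
Let $T$ be a rooted tree of maximum degree at most $\Delta$. For an integer $1\le q\le|T|$, a minimal fringe subtree with at least $q$ vertices has at most $\Delta q$ vertices. Hence, for every real $1\le x\le|T|$, some fringe subtree has between $x/(2\Delta)$ and $x$ vertices.
\end{fact}

Repeated use of this fact gives a \emph{halving sequence} of $T$. This is a nested sequence of fringe subtrees, starting with $T$ and ending with a single vertex, in which the ratio of consecutive orders lies in $[1/(4\Delta),1/2]$.

We use two results from the literature.

\begin{lemma}[Krivelevich \cite{Kri}]\label{leaves}
Let $n,\ell>2$. Every $n$-vertex tree with fewer than $n/(4\ell)$ leaves contains at least $n/(4\ell)$ vertex-disjoint bare paths of length $\ell$.
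\end{lemma}

\begin{lemma}[Montgomery \cite{Mon}]\label{template}
For every sufficiently large $g$ there is a bipartite graph of maximum degree at most $100$ with the following properties. One class has $3g$ vertices, called \emph{slots}. The other is a disjoint union $X\cup X'$ with $|X|=|X'|=2g$. For every $g$-subset $X''$ of $X$, there is a perfect matching between the slots and $X''\cup X'$.
\end{lemma}

\subsection{Proof overview}

Put $\delta=s+\lceil C\log(2s)\rceil$. We first find a set $W_0$ of fewer than $s$ vertices outside which all small sets expand. Let $\sigma=\delta-|W_0|$. Any two vertices can be joined by a short path, but we can only count on a small multiple of $\sigma$ disjoint such paths. The proof has three parts, each of which must respect this limit.

First, we pass to a linear-sized set in which the forbidden holes have a smaller side of size $r\ll\sigma$. There we build an absorbing set, in the sense of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}, using only $O(r)$ short paths. Its path gadgets are those of Montgomery \cite{Mon}.

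Second, we deal with $W_0$. We embed $O(\log(2s))$ subtrees in dense parts of $G[N[W_0]]$, and each of them uses at least as many vertices of $W_0$ as other vertices. Joining each subtree to the rest of the tree costs a bounded number of extra vertices, which accounts for the logarithmic term. The subtrees come from the following structures.

\begin{definition}
A \emph{socket} in a tree $T$ consists of subtrees $P\subseteq Q$ and one or two paths of length $7$, called \emph{legs}, which are disjoint outside $P$. Each leg starts in $P$, has its internal vertices in $Q-P$, and ends at a vertex outside $Q$, called its \emph{foot}. Every edge leaving $P$ or $Q$ must belong to a leg. The \emph{size} of the socket is $|P|$, and its \emph{support} is $Q$ together with the feet.
\end{definition}

\begin{lemma}\label{socket}
Let $\Delta\ge2$, $D=224\Delta^2(2\Delta)^7$ and $K\in\mathbb N$. Let $T$ be a tree of maximum degree at most $\Delta$, and let $T_0$ be a subtree left by one or two edges. There is a family of sockets, with pairwise disjoint supports inside $T_0$, such that for every real $q$ with $D\le q\le|T_0|/(24K)$, at least $K$ of them have size in $[q/D,q]$.
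\end{lemma}

Third, we embed the rest of the tree in a sequence of shrinking layers, as in iterative absorption \cite{BKLO}. Each stage covers what the previous stage left over, and the final leftover is absorbed. The stages use the next lemma, which needs no minimum degree.

\begin{lemma}[Covering lemma]\label{cover}
Let $\Delta\ge2$, $d=5\Delta^3$ and $m\in\mathbb N$. Let $A,L,I$ be disjoint vertex sets in a graph $G$, with union $Z$. Suppose that $(Z,A)$ is $m$-joined and that $Z$ $(d,m)$-expands into $A$. Let $F$ be a forest of rooted trees with maximum degree at most $\Delta$ and with $p$ non-root vertices, and let $\varphi$ be a bijection from its roots to $I$. Put $n_0=8\Delta^4(|L|+m)$, and suppose that
\begin{enumerate}
\item[(a)] $|A|+|L|-p\ge3dm$;
\item[(b)] $|A|\ge n_0+7dm$, and some component of $F$ has more than $n_0$ vertices.
\end{enumerate}
Then $\varphi$ extends to an embedding of $F$ in $G[Z]$ whose image contains $L$. Moreover, any one given non-root leaf of $F$ can be mapped into $A$.
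\end{lemma}

This is a variant of covering results of Glebov, Johannsen and Krivelevich (see \cite{Gle}) and Montgomery \cite{Mon}, which build on Friedman and Pippenger \cite{FP} and Haxell \cite{Hax}. Our proof follows Montgomery's approach. Lemmas~\ref{socket} and~\ref{cover} are proved in Section~\ref{lemmas}.

We end this section with the lower bound. As in \cite{CLNS}, it comes from the fact that a complete tree cannot be cut cheaply into parts of prescribed sizes.

\begin{proof}[Proof of Proposition~\ref{sharp}]
Let $b=\lfloor(j-3)/6\rfloor$. Let $G$ be the union of two cliques, of orders $m+b$ and $n-m$, that share exactly $b$ vertices. Then $\alpha^*(G)=m$ and $\delta(G)=m+b-1\ge m+\frac1{12}\log m-3$.

Suppose that $G$ contains the complete binary tree. Then this tree has a set $X$ of $m$ vertices with at most $3b$ edges between $X$ and its complement. The indicator function of $X$ is a signed sum of the indicator functions of at most $3b+1$ fringe subtrees, each of order $2^i-1$ for some $i$. So $m$ is a signed sum of at most $6b+2<j$ powers of two. Carry out the additions first and the subtractions last. Each operation increases the number of maximal blocks of ones in the binary expansion by at most one. But $m$ has $j$ such blocks, a contradiction.
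\end{proof}

\section{Proof of the main theorem}

We prove Theorem~\ref{asym}, and we may assume that $\Delta\ge2$. Let $d$ and $D$ be as in Lemmas~\ref{cover} and~\ref{socket}, and put $\kappa=2d$ and $\varepsilon=1/(1000\kappa^2)$. Choose
\[
c\ll\frac1C\ll\frac1H\ll\frac1K\ll\gamma\ll\beta\ll\frac1\Delta,
\]
with $H,K$ integers. Let $G$ be as in the theorem, let $V=V(G)$, and fix $T\in\mathcal T(n,\Delta)$. Put
\[
\delta=s+\lceil C\log(2s)\rceil\le\delta(G),\qquad \tau=t+(K+2)\delta .
\]
Since $1\le s,t\le cn$, both $1/n$ and $\tau/n$ are as small as we wish in terms of the constants other than $c$.

\subsection{Partitioning the graph and the tree}

Every $s$-set $X$ satisfies $|V\setminus N[X]|<t$. So Lemma~\ref{clean} applies with $Z=A=V$ and $(\lambda,m)=(K,\delta)$. It gives a set $W_0$ with $|N[W_0]|\le(K+1)\delta$ such that $V\setminus W_0$ $(K,\delta)$-expands into $V^*:=V\setminus N[W_0]$. As $|V^*|\ge t$, we have $|W_0|<s$. Put
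\[
\sigma=\delta-|W_0|>C\log(2s),\qquad r=\lceil\sigma/H\rceil\le2\sigma/H .
\]
Applying the hole condition to an $s$-subset of $X\cup W_0$ gives
\begin{equation}\label{big}
|V\setminus\Gamma(X)|<\tau\qquad\text{whenever }|X|\ge\delta\text{ or }|X\setminus W_0|\ge\sigma .
\end{equation}
In particular, every pair of sets is $\tau$-joined. We also obtain the following.
\begin{itemize}
\item[$(*)$] If $Z\subseteq V\setminus W_0$ and $|A|\ge(2K+3)\tau$, then there is $Y\subseteq Z$ with $|Y|<\sigma$ such that $Z\setminus Y$ $(K,\tau)$-expands into $A\setminus N[Y]$.
\end{itemize}
Indeed, the set $Y$ from Lemma~\ref{clean} has $|\Gamma(Y)\cap A|\le(K+1)\tau<|A|-\tau$, so $|Y|<\sigma$ by \eqref{big}.

\begin{claim}\label{hub}
There are disjoint sets $B,R\subseteq V^*$ with $|B|\ge n/3$ and $|R|\ge\gamma^Hn/15$ such that
\begin{enumerate}
\item[(i)] $V\setminus W_0$ $(K,\sigma)$-expands into $B$;
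\item[(ii)] $|R\setminus N[X]|\le5\gamma|R|$ for every $r$-subset $X$ of $R$;
\item[(iii)] $|N(v)\setminus(R\cup J)|\ge\sigma/4$ for every $v\in V$ and every $J\subseteq N[W_0]$ with $|J|\le|W_0|$.
\end{enumerate}
\end{claim}

\begin{proof}
Take $B'\subseteq V^*$ of size $\lfloor n/2\rfloor$, and apply $(*)$ with $Z=V\setminus W_0$ and $A=B'$. The resulting set $Y$ has private $K$-sets in $V^*$. Add them to $B'$ to form $B$. These sets lie in $\Gamma(Y)$, while $Z\setminus Y$ expands into $B'\setminus N[Y]$, so (i) holds.

Let $U_0=V^*\setminus B$, so that $|U_0|\ge n/3$. As long as $G[U_j]$ has an $(r,\lceil\gamma|U_j|\rceil)$-bipartite-hole, choose one and call it $(X_j,U_{j+1})$. If this happens $H$ times, then $X_0\cup\dots\cup X_{H-1}$ has at least $\sigma$ vertices and no neighbour in $U_H$. This contradicts \eqref{big}, since $|U_H|\ge\gamma^Hn/3>\tau$. So the process stops at a set $U$ with $|U|\ge\gamma^Hn/3$ such that $|U\setminus N[X]|<\gamma|U|$ for every $r$-subset $X$ of $U$.

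Call $v$ \emph{low} if $\sigma/2<d_U(v)<100\log n$. No vertex of $W_0$ is low. If a low vertex exists, then $\sigma<200\log n$, and \eqref{big} shows that there are fewer than $\sigma$ low vertices. Thus at most $2\cdot10^4\log^2n$ vertices of $U$ have a low neighbour. Put each other vertex of $U$ into $R$ independently with probability $1/4$. By Chernoff's inequality and the union bound, there is an outcome with $|R|\ge|U|/5$ in which $d_{U\setminus R}(v)\ge d_U(v)/2$ whenever $d_U(v)>\sigma/2$. This gives (ii), and also (iii) when $d_U(v)>\sigma/2$. For the other vertices, $|N(v)\setminus(U\cup J)|\ge\delta-\sigma/2-|W_0|=\sigma/2$.
\end{proof}

Let $\rho=|R|$. Root $T$ at a vertex whose removal leaves components of order at most $n/2$. Two of these components have at least $n/(4\Delta)$ vertices. By Fact~\ref{fringe}, there are disjoint fringe subtrees $T'$ and $T_2$, each of order between $\rho/(8\Delta^2)$ and $\rho/(4\Delta)$. Inside $T'$ choose a fringe subtree $\Ta$ of order between $\varepsilon\sigma/(2\Delta)$ and $\varepsilon\sigma$, and put $T_0=T'-\Ta$.

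Let $T_2\supseteq T_3\supseteq\cdots$ be a halving sequence, write $n_i=|T_i|$, and let $k$ be the last index with $n_k\ge Kr$. Then $n_k<4\Delta Kr$ and $k\ge5$. Put $p_i=n_i-n_{i+1}$ for $2\le i<k$ and $p_k=n_k-1$, so that $p_i\ge n_i/2$. Put $m_i=\tau$ for $i\le3$ and $m_i=\lceil60\gamma n_i\rceil+r$ for $4\le i\le k$. Then $m_i\le100\gamma n_i$ for all $2\le i\le k$.

\begin{claim}\label{layers}
There are disjoint \emph{layers} $A_0,\dots,A_k\subseteq R$, and a set $Y\subseteq V\setminus W_0$ disjoint from them with $|Y|<4\sigma$, such that
\begin{enumerate}
\item[(i)] $|A_0|,|A_1|\ge\rho/5$, and $(1-\frac32\beta)p_i\le|A_i|\le(1-\beta)p_i$ for $2\le i\le k$;
\item[(ii)] for $i\le3$, the set $V\setminus(W_0\cup Y\cup A_{i+1}\cup\dots\cup A_k)$ $(K,\tau)$-expands into $A_i$;
\item[(iii)] for $i\ge4$, the pair $(A_{i-1}\cup A_i,A_i)$ is $m_i$-joined, and $A_{i-1}\cup A_i$ $(d,m_i)$-expands into $A_i$.
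\end{enumerate}
\end{claim}

\begin{proof}
Choose disjoint subsets of $R$ uniformly at random, with $|A_0|=|A_1|=\lfloor\rho/4\rfloor$ and $|A_i|=\lfloor(1-\beta)p_i\rfloor$ for $i\ge2$. Fix $i\ge4$ and let $h=\lceil60\gamma n_i\rceil$. We have $|A_{i-1}\cup A_i|\le4\Delta n_i$. By Claim~\ref{hub}(ii), the probability that some $r$-subset $X$ of $A_{i-1}\cup A_i$ has $|A_i\setminus N[X]|\ge h$ is at most
\[
\binom\rho r\Big(\frac{4\Delta n_i}\rho\Big)^r\binom{\lfloor5\gamma\rho\rfloor}h\Big(\frac{n_i}{\rho-r}\Big)^h
\le\Big(\frac{4e\Delta n_i}r\Big)^r2^{-h}\le2^{-30\gamma n_i},
\]
where we used $n_i/r\ge K$. The $n_i$ are distinct integers that are at least $K$, so these probabilities sum to less than one. Hence we may assume that all the pairs in (iii) are $m_i$-joined. This persists when vertices are deleted from the layers.

For $i=k,k-1,\dots,4$ in turn, apply Lemma~\ref{clean} with $Z=A_{i-1}\cup A_i$, $A=A_i$ and $(\lambda,m)=(d,m_i)$. Then, for $i=3,2,1,0$ in turn, apply $(*)$ with $Z=V\setminus(W_0\cup A_{i+1}\cup\dots\cup A_k)$ and $A=A_i$. After each application, delete the exceptional set from the layers. Let $Y$ be the union of the last four exceptional sets. The layer $A_i$ does not change after step $i$, so (ii) and (iii) hold. A layer $A_i$ with $i\ge2$ loses at most $200\gamma n_i$ vertices, and $A_0,A_1$ lose at most $4\sigma$. This gives (i).
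\end{proof}

Apply Lemma~\ref{clean} with $Z=Y$, $A=B\setminus Y$ and $(\lambda,m)=(3\kappa,4\sigma)$. Call the exceptional set $Y_2$, and put $Y_1=Y\setminus Y_2$. The vertices of $Y_1$ have private $3\kappa$-sets $\Pi(y)\subseteq B\setminus Y$. By Claim~\ref{hub}(i),
\[
K|Y_2|/4\le|\Gamma(Y_2)\cap B|\le(3\kappa+1)|Y_2|+4\sigma,
\]
so $|Y_2|\le\varepsilon\sigma$.

Finally, fix an embedding $\varphi$ of $T_0$ in $G[A_0]$. It exists by Claim~\ref{layers} and Lemma~\ref{cover}, applied with $m=\tau$, $L=\emptyset$, $I$ a single vertex of $A_0$, and $A=A_0\setminus I$.

\subsection{Short connections}

In Sections~\ref{absorb} and~\ref{bad} we maintain the following objects.
\begin{itemize}
\item A set $J\subseteq N[W_0]\setminus W_0$ with $|J|\le|W_0|$. Initially it is empty.
\item A family of pairwise disjoint $3\kappa$-sets $\Pi(y)\subseteq N(y)$, called \emph{stores}. Initially these are the private sets of $Y_1$.
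\item A set $E$, initially equal to $Y_2$.
\end{itemize}
A vertex is \emph{available} if it lies outside $W_0\cup R\cup E\cup J$. In a \emph{move}, we \emph{select} at most $\kappa$ available vertices, and then add to $E$ these vertices and every store that contains one of them. Thus at most $\kappa$ vertices are ever selected from a store.

We shall make at most $3\varepsilon\sigma$ moves, so at all times
\[
|E|\le\varepsilon\sigma+9\kappa^2\varepsilon\sigma\le\sigma/100 .
\]
Vertices of $V^*$ have no neighbour in $W_0$. Hence Claim~\ref{hub}(iii) gives the following.
\begin{itemize}
\item[$(**)$] Every vertex of $V^*$ has at least $\sigma/8$ available neighbours. While $J$ is empty, this holds for every vertex of $G$.
\end{itemize}

\begin{claim}\label{connect}
Let $x,y$ be distinct unavailable vertices, each with at least $\sigma/8$ available neighbours, and let $\ell\in\{6,7\}$. Then there is an $x,y$-path of length $\ell$ whose internal vertices are available.
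\end{claim}

\begin{proof}
Choose disjoint sets $X_1\subseteq N(x)$ and $X_1'\subseteq N(y)$, each of $\lceil\sigma/20\rceil$ available vertices. Each of these sets has at least $K\sigma/20$ neighbours in $B$, and all of $B\setminus E$ is available. So there are $\sigma$-sets $X_2\subseteq\Gamma(X_1)$ and $X_2'\subseteq\Gamma(X_1')$ of available vertices such that the four sets are disjoint. If $\ell=7$, use \eqref{big} to choose a further disjoint $\sigma$-set $X_3\subseteq\Gamma(X_2)$ of available vertices. By \eqref{big}, some vertex of $B\setminus E$ outside all these sets lies in $\Gamma(X_{\ell-4})\cap\Gamma(X_2')$. Tracing back from it to $x$ and to $y$ gives the path.
\end{proof}

To \emph{join} $x$ and $y$ is to select the internal vertices of such a path in one move. To \emph{park} a vertex $y$ is to select, in one move, a set $\Pi_1(y)$ of $\kappa$ neighbours of $y$. This set is then left unused until Section~\ref{finish}.

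We begin by parking every vertex of $Y_2$. This takes at most $\varepsilon\sigma$ moves.

\subsection{Building an absorbing set}\label{absorb}

Put $f=\lceil\beta n_k\rceil$.

\begin{claim}\label{absorber}
In at most $\varepsilon\sigma$ moves we can select a set $S$ of $|\Ta|-f$ vertices with the following property. For every $f$-subset $Z$ of $A_k$, there is an embedding of $\Ta$ onto $S\cup Z$ in which the root is mapped to a neighbour of the image under $\varphi$ of its parent.
\end{claim}

\begin{proof}
The set $J$ is empty throughout, so any two unavailable vertices can be joined. Every vertex that we select will lie in the image of $\Ta$, which bounds the number of moves.

Let $g=|A_k|-f$. Then $g\ge f$ and $K/4\le g\le8\Delta K\sigma/H$. Take the graph from Lemma~\ref{template}. Identify $|A_k|$ vertices of $X$ with $A_k$, and identify the rest of $X\cup X'$ with a set $S_0$ of vertices that we select one at a time. Since $|X\setminus A_k|=g-f$, the slots can be perfectly matched to $S_0\cup Z$ for every $f$-subset $Z$ of $A_k$. We call the at most $100$ neighbours of a slot its \emph{options}.

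For each slot we build a gadget on new vertices. Apply Lemma~\ref{leaves} to $\Ta$ with $\ell=2500$.

\medskip\noindent\textbf{Case 1.} $\Ta$ has at least $|\Ta|/10^4$ leaves.

Select a vertex $x_0$, and join it to each option $v$ by a path $x_0y_1x_1y_2x_2y_3x_3v$ of length $7$. The gadget has at most $301$ vertices of type $x$. For each option $v$, they can be perfectly matched to the vertices of type $y$ together with $v$. To do so, use $x_0y_1,x_1y_2,x_2y_3,x_3v$ on the path to $v$, and $x_1y_1,x_2y_2,x_3y_3$ on the other paths.

To each vertex of type $x$ we shall assign a \emph{site}, consisting of a leaf of $\Ta$ and its parent. The parent is mapped to that vertex.

\medskip\noindent\textbf{Case 2.} $\Ta$ has at least $|\Ta|/10^4$ disjoint bare paths of length $2500$.

For each option $v$, select a neighbour $x_0$ of $v$. Join $x_0$ to $v$ by a path of length $6$, obtaining a cycle $vx_0x_1x_2y_0y_2y_1v$. For $i=1,2$, join $x_i$ and $y_i$ by a path $P_i$ of length $6$. The two $x_0,y_0$-paths
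\[
x_0x_1P_1y_1y_2P_2x_2y_0\qquad\text{and}\qquad x_0vy_1P_1x_1x_2P_2y_2y_0
\]
use the same $16$ new vertices, and only the second uses $v$. Link these blocks in series by paths of length $6$, and call the two free ends $x$ and $y$. The resulting gadget has fewer than $2100$ vertices. For each option $v$, there is an $x,y$-path whose vertex set is the gadget together with $v$.

To the gadget we shall assign a \emph{site}, which is a path with one more vertex than the gadget, lying in the interior of one of the bare paths. Its ends are mapped to $x$ and $y$.

\medskip
In both cases we need at most $903g$ sites. Each candidate leaf or bare path is within distance $14$ of only $O_\Delta(1)$ others. Also $|\Ta|\ge\varepsilon\sigma/(2\Delta)$ and $1/H\ll1/K$. So we can choose the sites at distance more than $12$ from each other and from the root of $\Ta$.

Embed the vertices of $\Ta$ outside the sites from the top down. The five vertices immediately above a site are embedded together, by joining the image of the sixth ancestor to the image of the top vertex of the site by a path of length $6$. Every other vertex is embedded by selecting a neighbour of the image of its parent.

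Let $S$ be the set of all vertices selected in this proof. Given $Z$, match the slots to $S_0\cup Z$, and complete the sites using in each gadget the option matched to its slot. This embeds $\Ta$ onto $S\cup Z$, and in particular $|S|=|\Ta|-f$.
\end{proof}

\subsection{The non-expanding set}\label{bad}

We now modify $\varphi$ so that every vertex of $W_0$ is used, is parked, or receives a store. Let $W$ be the set of vertices not yet dealt with, so that initially $W=W_0$. For $w\in W_0$ put
\[
b(w)=|N(w)\setminus(W_0\cup J)| .
\]
Since $w$ has no neighbour in $R$, it has at least $b(w)-\sigma/100$ available neighbours. Fix a family of sockets in $T_0$ from Lemma~\ref{socket}, and note that $|W_0|\le|T_0|/(24K)$. We use two operations.

\medskip\noindent\textbf{Tidying.}
Apply Lemma~\ref{clean} with $Z=W$, with $A$ the set of available vertices, and with $(\lambda,m)=(3\kappa,|W|+1)$. Let $W'$ be the exceptional set. The vertices of $W\setminus W'$ have private $3\kappa$-sets of available vertices outside $\Gamma(W')$. Make these sets stores, and replace $W$ by $W'$. Afterwards $\Gamma(W)$ contains at most $4\kappa|W|$ available vertices.

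At all times every store is disjoint from $\Gamma(W)$. In particular, new stores are disjoint from old ones.

\medskip\noindent\textbf{Reducing.}
The input is a real $q>0$ and disjoint sets $X,X'$ with
\begin{equation}\label{dense}
e(X,X')\ge q(|X|+|X'|).
\end{equation}
Here $\emptyset\ne X\subseteq W$, and $X'$ is either a subset of $W$ or a set of available vertices in $\Gamma(W)$. If $q<D$, park one vertex of $X$ and remove it from $W$.

If $q\ge D$, take an unused socket $P\subseteq Q$ of size in $[q/D,q]$, and erase $Q$ from the domain of $\varphi$. Properly colour $T$ red and blue so that at least half of $P$ is red. For each leg that starts at a blue vertex, add its second vertex to $P$. The resulting tree $P^+$ has at most $q+2$ vertices. By \eqref{dense}, $G[X,X']$ has a subgraph of minimum degree greater than $q$. Embed $P^+$ greedily in this subgraph, with the red vertices in $X$. Remove the image from $W$, and add its vertices outside $W_0$ to $J$.

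On each leg, the last vertex of $P^+$ is mapped to some $w\in X$. Park $w$, unless it is already parked. Then embed the rest of the leg by joining $w$ to the image of the foot. This is possible by $(**)$ and Claim~\ref{connect} as long as $b(w)\ge\sigma$, because the foot is mapped into $A_0\subseteq V^*$.

After a reduction the domain of $\varphi$ is still a subtree of $T_0$. The supports of the unused sockets and the parent of the root of $\Ta$ keep their images. No vertex of a store is used for $P^+$. A reduction takes at most four moves. It removes at least $\max\{1,q/(2D)\}$ vertices from $X$, and it removes at least as many vertices from $X$ as from $X'$. In particular $|J|\le|W_0|$.

\medskip
We apply these operations in five phases, stopping if $W$ becomes empty. In Phases 1--3 we take $X'\subseteq W$. So $J$ stays empty, and $b(w)\ge\delta-|W_0|=\sigma$.

\medskip\noindent\textbf{Phase 1.}
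Tidy $W$. If $e(W)\ge|W|^2/3200$, take a partition $W=X\cup X'$ with $e(X,X')\ge e(W)/2$, reduce with $q=|W|/6400$, and repeat. At the end, write $\nu=|W|$. Then $e(W)<\nu^2/3200$, and from now on $\Gamma(W)$ contains at most $4\kappa\nu$ available vertices.

\medskip\noindent\textbf{Phase 2.}
Let $X$ be the set of vertices $w\in W$ with $d_W(w)\ge\nu/20$ at the start of the phase. Then $|X|\le\nu/80$. Until $X$ is exhausted, reduce with $X'=W\setminus X$ and $q=|X|/40$. At most $\nu/80$ vertices are taken from $X'$ in total. So every remaining vertex of $X$ has at least $\nu/40$ neighbours in $X'$, and \eqref{dense} holds.

Let $W_1$ be the set $W$ at the end of this phase, and let $\nu_1=|W_1|\ge39\nu/40$. The graph $G[W_1]$ has maximum degree less than $\nu/20$. Every $w\in W_1$ satisfies
\begin{equation}\label{outdeg}
b(w)\ge\delta-|W_0\setminus W_1|-d_{W_1}(w)=\nu_1+\sigma-d_{W_1}(w).
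\end{equation}

\noindent\textbf{Phase 3.}
Let $a$ be the average degree of $G[W_1]$. As long as $|W_1\setminus W|<4a$, we have
\[
e(W)\ge a\nu_1/2-4a\nu/20\ge a\nu_1/4 .
\]
In that case take a partition $W=X\cup X'$ with $e(X,X')\ge e(W)/2$, and reduce with $q=a/8$. After at most $64D+1$ reductions, $|W|\le\nu_1-4a$. By \eqref{outdeg}, every $w\in W$ with $d_{W_1}(w)\le4a$ then satisfies
\begin{equation}\label{inv}
b(w)\ge|W|+\sigma .
\end{equation}
Later operations preserve \eqref{inv}, since each removes at least as many vertices from $W$ as it adds to $J$.

\medskip\noindent\textbf{Phase 4.}
Let $X$ be the set of vertices $w\in W$ with $d_{W_1}(w)>4a$. Then $|X|\le\nu/4$. Until $X$ is exhausted, reduce with $q=|X|/(10\kappa)$ and with $X'$ the set of available vertices in $\Gamma(W)$. Throughout the phase $|J|\le\nu/4$, so \eqref{outdeg} gives
\[
b(w)\ge\nu_1+\sigma-\nu/20-\nu/4\ge\nu/2+\sigma\qquad\text{for all }w\in W_1.
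\]
Hence $e(X,X')\ge|X|\nu/2$. As $|X|+|X'|\le5\kappa\nu$, condition \eqref{dense} holds.

\medskip\noindent\textbf{Phase 5.}
Now all vertices of $W$ satisfy \eqref{inv}. Tidy $W$. Reduce with $X=W$, with $q=|W|/(5\kappa)$, and with $X'$ the set of available vertices in $\Gamma(W)$. Repeat these two steps until $W$ is empty. Condition \eqref{dense} holds because $e(X,X')\ge|W|^2$ and $|X|+|X'|\le5\kappa|W|$. A reduction adds at most $|W|$ vertices to $J$, so $b(w)\ge\sigma$ whenever we park or join a vertex $w$.

\medskip
It remains to count moves and sockets. Let $\eta=\min\{1/6400,1/(10\kappa)\}$. In each of Phases 1, 2, 4 and 5 there is a non-increasing quantity $y<s$, either $|W|$ or $|X|$, such that $q\ge\eta y$. Each reduction decreases $y$ by at least $\max\{1,\eta y/(2D)\}$. So there are $O_\Delta(\log(2s))$ reductions in all. They take at most $\varepsilon\sigma$ moves, since $\sigma>C\log(2s)$.

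Now fix $q_0$. In one of these four phases, a socket of size in $[q_0/D,q_0]$ is used only when $y\le Dq_0/\eta$, and using it decreases $y$ by at least $q_0/(2D)$. So in total at most $8D^2/\eta+64D+1<K$ such sockets are used. Therefore an unused socket of the required size always exists.

\subsection{Completing the embedding}\label{finish}

Call a vertex \emph{unused} if it lies neither in $S$ nor in the image of the current embedding. From each store $\Pi(y)$, choose disjoint $\kappa$-sets $\Pi_1(y)$ and $\Pi_2(y)$ of vertices that were never selected. Recall that a set $\Pi_1(y)$ is also defined for each parked vertex $y$. All these sets are pairwise disjoint, unused, and disjoint from $W_0\cup Y_2\cup R$. The set $\Pi_1(y)$ is defined for
\begin{itemize}
\item every $y\in Y$;
\item every unused $y\in W_0$;
\item every $y\in W_0$ that is the image of a vertex with an unembedded neighbour.
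\end{itemize}

Add to $A_2$ the sets $\Pi_2(y)$ with $y\in Y_1$. They contain at most $4\kappa\sigma$ vertices, all in $B\setminus Y$. So Claim~\ref{layers}(ii) remains true, and $\beta p_i/2\le p_i-|A_i|\le3\beta p_i/2$ for all $i\ge2$. Define
\[
\ell_i=f+\sum_{j=i}^k(p_j-|A_j|)\qquad(2\le i\le k+1).
\]
Since $\sum_{j\ge i}p_j=n_i-1$, for $2\le i\le k$ we have
\begin{equation}\label{left}
\beta n_i/2\le\ell_i\le4\beta n_i\qquad\text{and}\qquad\ell_{i+1}\ge\beta n_i/(8\Delta).
\end{equation}

We extend $\varphi$ in $k$ stages. Before Stage $i\ge2$, the unembedded vertices will be those of $\Ta$ and the non-root vertices of $T_i$, and $A_i\cup\dots\cup A_k$ will be unused. As $|S|=|\Ta|-f$, there are then $n_i-1+f$ unused vertices. So the set $L_i$ of unused vertices outside $A_i\cup\dots\cup A_k$ has size $\ell_i$. Stage $i$ applies Lemma~\ref{cover} with $m=m_i$, and the same count shows that $|A|+|L|-p=\ell_{i+1}$ in that application.

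\medskip\noindent\textbf{Stage 1.}
Let $L$ be the set of unused vertices in $W_0\cup Y_2$. Let $A$ be the set of unused vertices outside $L\cup A_2\cup\dots\cup A_k$, so that $A\supseteq A_1$. Delete from $T$ the subtree $\Ta$ and the non-root vertices of $T_2$. In the remaining tree, let $F$ be the forest formed by the edges with an unembedded end. The domain of $\varphi$ is connected, so each component of $F$ contains exactly one embedded vertex. Take it as the root, and let $I$ be the set of images of the roots.

Every vertex $y\in(A\cup L\cup I)\cap(W_0\cup Y)$ has $\Pi_1(y)\subseteq A$. The rest of $A\cup L\cup I$ $(K,\tau)$-expands into $A_1$, by Claim~\ref{layers}(ii). One of these two parts contains at least half of any given subset, so $A\cup L\cup I$ $(d,\tau)$-expands into $A$. Moreover, $|L|\le\tau$, $\ell_2\ge3d\tau$, $|A|\ge\rho/5$, and one component of $F$ has at least $n/2$ vertices. So Lemma~\ref{cover} embeds $F$, covering $L$ and mapping the root of $T_2$ into $A$.

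\medskip\noindent\textbf{Stage $i$, for $2\le i\le k$.}
Let $A=A_i$ and $L=L_i$, and let $I$ consist of the image of the root of $T_i$. If $i<k$, let $F$ be $T_i$ without the non-root vertices of $T_{i+1}$. If $i=k$, let $F=T_k$. In both cases $p=p_i$.

The set $L\cup I$ lies in the set $A$ of the previous stage. For $i=2$, it therefore avoids $W_0\cup Y_2$. The required expansion then follows as in Stage 1, from Claim~\ref{layers}(ii) and the sets $\Pi_2(y)$ with $y\in Y_1$. For $i\ge3$ we have $L\cup I\subseteq A_{i-1}$, and Claim~\ref{layers} applies directly. Conditions (a) and (b) of Lemma~\ref{cover} follow from \eqref{left}, since $m_i\le100\gamma n_i$, $|A_i|\ge n_i/4$, $p_i\ge n_i/2$ and $\gamma\ll\beta\ll1/\Delta$. So we can embed $F$, covering $L_i$ and, if $i<k$, mapping the root of $T_{i+1}$ into $A_i$.

\medskip
After Stage $k$ we have embedded $T-\Ta$. The unused vertices form a subset $Z$ of $A_k$ of size $\ell_{k+1}=f$. Claim~\ref{absorber} embeds $\Ta$ onto $S\cup Z$ and completes a copy of $T$. This proves Theorem~\ref{asym}.\qed

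\section{Covering and sockets}\label{lemmas}

\subsection{Proof of Lemma~\ref{cover}}

An \emph{arc} is a pair $(x,y)$ with $x\in Z$ and $y\in N(x)\cap A$. Let $\mathcal C$ be a set of arcs with distinct heads $y$, in which each $x$ is the tail of $c(x)\le d$ arcs. Let $A_{\mathcal C}$ be the set of vertices of $A$ that are not heads of arcs in $\mathcal C$, and define
\[
f_{\mathcal C}(X)=|\Gamma(X)\cap A_{\mathcal C}|-\sum_{x\in X}(d-c(x)).
\]
We call $\mathcal C$ \emph{safe} if $f_{\mathcal C}(X)\ge0$ for all $X\subseteq Z$ with $|X|\le2m$. Since $(Z,A)$ is $m$-joined,
\begin{equation}\label{slack}
f_{\mathcal C}(X)>0\qquad\text{if }|\mathcal C|\le|A|-3dm\text{ and }m\le|X|\le2m.
\end{equation}
Together with the expansion hypothesis, this shows that the empty set is safe.

\begin{claim}\label{safe}
Every subset of a safe set is safe. If $\mathcal C$ is safe, $|\mathcal C|\le|A|-3dm$ and $c(x)<d$, then some arc with tail $x$ can be added to $\mathcal C$ so that it stays safe.
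\end{claim}

\begin{proof}
Deleting an arc $(x,y)$ does not decrease $f_{\mathcal C}(X)$, because $x\in X$ implies $y\in\Gamma(X)$. This proves the first statement.

Call $X$ \emph{tight} if $|X|\le2m$ and $f_{\mathcal C}(X)=0$. By \eqref{slack}, tight sets have fewer than $m$ vertices. As $f_{\mathcal C}$ is submodular, the union of two tight sets is tight. Let $X^*$ be the union of all tight sets that do not contain $x$. Since $f_{\mathcal C}(X^*\cup\{x\})\ge0$ and $c(x)<d$, the vertex $x$ has a neighbour $y\in A_{\mathcal C}\setminus\Gamma(X^*)$. Adding $(x,y)$ decreases $f_{\mathcal C}(X)$ only if $x\notin X$ and $y\in\Gamma(X)$, and then only by one. No such set $X$ is tight.
\end{proof}

We embed $F$ from the top down, maintaining a safe set $\mathcal C$ whose heads are exactly the used vertices of $A$. There are two kinds of step.

An \emph{ordinary step} embeds a child of an embedded vertex $x$ at the head of a new arc with tail $\varphi(x)$, given by Claim~\ref{safe}.

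A \emph{covering step of order $j$} applies to a downward path of length $2j+1$ in $F$ of which only the top vertex $x$ is embedded. It maps this path to a path
\[
\varphi(x)\,x_1\cdots x_j\,y_j\cdots y_1\,v,
\]
where $v\in L$ is uncovered and the internal vertices lie in $A_{\mathcal C}$. It adds to $\mathcal C$ the arcs along $\varphi(x)x_1\cdots x_j$ and along $vy_1\cdots y_j$. The step is allowed only if $\mathcal C$ stays safe.

Under these steps only used vertices are tails, and each is the tail of at most $\Delta+1$ arcs.

Let $b=4\Delta^3$, so that $b+\Delta+1\le d$. For $j\ge1$ let $\mu_j=\lceil m/b^j\rceil$, and let $j^*$ be the first index with $\mu_{j^*}=1$. Put $\mu_0=|L|$. For $1\le j\le j^*$ we have
\[
\mu_{j-1}+\mu_j\le4(|L|+m)/b^{j-1}.
\]
In a component of $F$ with more than $n_0$ vertices, choose a subtree $F_1$ with $n_0$ vertices that contains the root and avoids the given leaf. Let $F_1\supseteq F_2\supseteq\cdots$ be a halving sequence. For $j\le j^*$,
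\[
|F_j-F_{j+1}|\ge\frac{n_0}{2(4\Delta)^{j-1}}\ge(\mu_{j-1}+\mu_j)\Delta^{2j+2}.
\]
A rooted tree of height at most $2j+1$ and maximum degree at most $\Delta$ has fewer than $\Delta^{2j+2}$ vertices. So, by repeatedly deleting a fringe subtree of height exactly $2j+1$, we find $\mu_{j-1}+\mu_j$ disjoint downward paths of length $2j+1$ in $F_j-F_{j+1}$.

For $j=1,\dots,j^*$, in \emph{round $j$}, process these paths in order of the depth of their top vertices. For each path, embed its top vertex and any unembedded ancestors by ordinary steps. By the chosen order, no other vertex of the path has been embedded. Make a covering step of order $j$ on the path if one is possible, and otherwise say that the path \emph{fails}. Only vertices of $F_1$ are embedded during the rounds, so $|\mathcal C|\le n_0$.

\begin{claim}
After round $j$, fewer than $\mu_j$ vertices of $L$ are uncovered.
\end{claim}

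\begin{proof}
By induction, at most $\mu_{j-1}$ vertices are uncovered before round $j$. So at least $\mu_j$ paths fail in this round. Suppose that $\mu_j$ vertices of $L$ are still uncovered at its end.

Use Claim~\ref{safe} to extend $\mathcal C$ to a safe set $\mathcal C'$ by growing complete $b$-ary trees of depth $j$. Grow one from each of these $\mu_j$ vertices, and one from the image of the top vertex of each of $\mu_j$ failed paths. Since $\mu_jb^j\le m+b^j\le(b+1)m$, this adds at most $4(b+1)m\le4dm$ arcs. So condition (b) leaves enough room.

Each of the two families of trees has at least $m$ leaves, all in $A$. As $(Z,A)$ is $m$-joined, some edge joins a leaf of one family to a leaf of the other. This gives a path of length $2j+1$ from $\varphi(x)$ to an uncovered vertex of $L$, where $x$ is the top vertex of a failed path.

Consider the moment when that path failed. All vertices of the new path other than $\varphi(x)$ were unused then. Its arcs, together with the arcs present at that moment, form a subset of $\mathcal C'$ and hence a safe set. So a covering step was possible, a contradiction.
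\end{proof}

After round $j^*$ all of $L$ is covered. Embed the rest of $F$, including the given leaf, by ordinary steps. This is possible because $|\mathcal C|\le p-|L|\le|A|-3dm$ throughout, by (a).\qed

\subsection{Proof of Lemma~\ref{socket}}

Put $D_0=28(2\Delta)^7$, so that $D=8\Delta^2D_0$.

\begin{claim}\label{one}
Let $Q_0$ be a subtree of $T$ that has at least $D_0$ vertices and is left by one or two edges. Then $Q_0$ contains the support of a socket of size at least $|Q_0|/D_0$.
\end{claim}

\begin{proof}
Let $v_0\cdots v_h$ be the path between the inner ends of the edges leaving $Q_0$, where possibly $h=0$. Delete the edges of this path from $Q_0$, and let $H_i$ be the component containing $v_i$.

Suppose that $h\ge14$ and that $H_7,\dots,H_{h-7}$ contain at least half of the vertices of $Q_0$. Let $P$ be the subtree that they span, and let $Q$ be spanned by $H_1,\dots,H_{h-1}$. The legs are $v_7\cdots v_0$ and $v_{h-7}\cdots v_h$.

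Otherwise some $H_i$ has at least $|Q_0|/28$ vertices. Root it at $v_i$, and descend seven times, each time to a child with the largest fringe subtree. Each step keeps at least a $1/(2\Delta)$ fraction of the vertices. Let $Q$ and $P$ be the fringe subtrees reached after the first and the seventh step. The path traversed, read upwards, is the only leg.
\end{proof}

Root $T_0$ arbitrarily, take a halving sequence $T_0=F_1\supseteq F_2\supseteq\cdots$, and put
\[
q_j=\left\lfloor\frac{|F_j|}{2\Delta(2K+4)}\right\rfloor .
\]
Consider an index $j$ with $q_j\ge D_0$. The tree $F_j-F_{j+1}$ has at least $|F_j|/2$ vertices and is left by at most four edges of $T$. Repeatedly cut off a minimal fringe subtree with at least $q_j$ vertices. By Fact~\ref{fringe}, this partitions $F_j-F_{j+1}$ into $g\ge2K+4$ subtrees of order at most $\Delta q_j$, all but at most one of which have order at least $q_j$.

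Each part is left by at least one edge, and these numbers of edges sum to at most $2(g-1)+4$. So at most $g/2+1$ parts are left by three or more edges. Hence Claim~\ref{one} applies to at least $g/2-2\ge K$ parts, and gives sockets with sizes in $[q_j/D_0,\Delta q_j]$. Take all these sockets, for all such $j$. Their supports are disjoint.

Finally, let $D\le q\le|T_0|/(24K)$, so that $q<\Delta q_1$. Let $j$ be the first index with $\Delta q_j\le q$. Then
\[
q_j\ge\Big\lfloor\frac{q_{j-1}}{4\Delta}\Big\rfloor\ge\frac{q_{j-1}}{8\Delta}>\frac q{8\Delta^2}\ge D_0 .
\]
So the sockets found in $F_j-F_{j+1}$ have sizes in $[q/D,q]$.\qed

\begin{thebibliography}{99}

\bibitem{BKLO} B.~Barber, D.~K\"uhn, A.~Lo and D.~Osthus. Edge-decompositions of graphs with high minimum degree. \emph{Adv. Math.} 288 (2016), 337--385.

\bibitem{BHKMPP} J.~B\"ottcher, J.~Han, Y.~Kohayakawa, R.~Montgomery, O.~Parczyk and Y.~Person. Universality for bounded degree spanning trees in randomly perturbed graphs. \emph{Random Structures Algorithms} 55 (2019), 854--864.

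\bibitem{CZ} Z.~Chen and X.-D.~Zhang. On the Alon--Krivelevich--Sudakov conjecture for spanning trees. arXiv:2612.32737.

\bibitem{CLNS} B.~Csaba, I.~Levitt, J.~Nagy-Gy\"orgy and E.~Szemer\'edi. Tight bounds for embedding bounded degree trees. In \emph{Fete of Combinatorics and Computer Science}, Springer, 2010, 95--137.

\bibitem{Dirac} G.~A.~Dirac. Some theorems on abstract graphs. \emph{Proc. London Math. Soc.} (3) 2 (1952), 69--81.

\bibitem{DMS} N.~Dragani\'c, D.~Munh\'a Correia and B.~Sudakov. A generalization of Bondy's pancyclicity theorem. arXiv:2302.12752.

\bibitem{FP} J.~Friedman and N.~Pippenger. Expanding graphs contain all small trees. \emph{Combinatorica} 7 (1987), 71--76.

\bibitem{Gle} R.~Glebov. \emph{On Hamilton cycles and other spanning structures}. PhD thesis, Freie Universit\"at Berlin, 2013.

\bibitem{HHPWWY} J.~Han, J.~Hu, L.~Ping, G.~Wang, Y.~Wang and D.~Yang. Spanning trees in graphs without large bipartite holes. arXiv:2302.03966.

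\bibitem{HY} J.~Han and D.~Yang. Spanning trees in expanders. arXiv:2211.04758.

\bibitem{Hax} P.~E.~Haxell. Tree embeddings. \emph{J. Graph Theory} 36 (2001), 121--130.

\bibitem{JKS} D.~Johannsen, M.~Krivelevich and W.~Samotij. Expanders are universal for the class of all spanning trees. \emph{Combin. Probab. Comput.} 22 (2013), 253--281.

\bibitem{KSS} J.~Koml\'os, G.~N.~S\'ark\"ozy and E.~Szemer\'edi. Proof of a packing conjecture of Bollob\'as. \emph{Combin. Probab. Comput.} 4 (1995), 241--255.

\bibitem{Kri} M.~Krivelevich. Embedding spanning trees in random graphs. \emph{SIAM J. Discrete Math.} 24 (2010), 1495--1500.

\bibitem{KKS} M.~Krivelevich, M.~Kwan and B.~Sudakov. Bounded-degree spanning trees in randomly perturbed graphs. \emph{SIAM J. Discrete Math.} 31 (2017), 155--171.

\bibitem{MY} C.~McDiarmid and N.~Yolov. Hamilton cycles, minimum degree, and bipartite holes. \emph{J. Graph Theory} 86 (2017), 277--285.

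\bibitem{Mon} R.~Montgomery. Spanning trees in random graphs. \emph{Adv. Math.} 356 (2019), 106793.

\bibitem{NP} R.~Nenadov and Y.~Pehova. On a Ramsey--Tur\'an variant of the Hajnal--Szemer\'edi theorem. \emph{SIAM J. Discrete Math.} 34 (2020), 1001--1010.

\bibitem{RRS} V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi. A Dirac-type theorem for 3-uniform hypergraphs. \emph{Combin. Probab. Comput.} 15 (2006), 229--251.

\end{thebibliography}

\end{document}
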